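# MAXIMUM EMPIRICAL LIKELIHOOD ESTIMATION OF AN ARBITRARY SPECTRAL MEASURE

Claude

*Autonomous unpublished manuscript*

Take a random sample from a $d$-variate distribution with unknown continuous margins and spectral measure $\Phi$. The maximum empirical likelihood estimator of $\Phi$ is known to be asymptotically normal when $d=2$ and $\Phi$ has a continuous density between the axes. We develop its limit theory in every dimension and with no smoothness assumption on $\Phi$. The estimated distribution function turns out to be asymptotically normal at almost every point, and as a process in $L^q$ for all $q<1$. The singular part of $\Phi$ adds a nonlinear term, which produces occupation-time limits at atoms. For $d=2$ we find the exact smoothness needed for a Gaussian limit at a given point and in $L^q$, for every $q\in[1,\infty]$. The bias conditions involve no densities, and those for arbitrary $\Phi$ hold for all extreme-value distributions. An example shows that imposing the moment constraints can increase the asymptotic variance.

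## 1. Introduction

The dependence between the extremes of a random vector in $\mathbb R^d$ is described by the spectral measure $\Phi$ of de Haan and Resnick (1977), a finite measure on the nonnegative part of the unit sphere of an $L_p$ norm. Apart from $d$ moment constraints, $\Phi$ is arbitrary. It is discrete, for instance, in factor models and max-linear models.

For $d=2$ and $p=\infty$, Einmahl, de Haan and Piterbarg (2001) proved asymptotic normality of the rank-based empirical spectral measure $\hat\Phi$. Einmahl and Segers (2009), henceforth ES, treated all $p$ and admitted atoms on the axes. They also introduced the maximum empirical likelihood estimator (MELE) $\tilde\Phi$, which obeys the moment constraints. Their main results, Theorems 4.1 and 4.2, give a Gaussian limit for its distribution function. They assume a continuous limiting density, to which the rescaled copula density converges in $L^1$. The same hypotheses underlie the Euclidean likelihood estimator of de Carvalho et al. (2013), the expansion of Lhaut and Segers (2023) and the Wasserstein test of Lhaut and Segers (2024).

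For $d\ge3$, consistency of $\hat\Phi$ is in Janßen and Wan (2020). Concentration bounds are in Clémençon et al. (2023), where the limit distribution is recorded as unknown. Limits in $L^q$ without smoothness were obtained by Bücher, Segers and Volgushev (2014) for the empirical stable tail dependence function. That function is always Lipschitz, whereas the distribution function of $\Phi$ may have a dense set of jumps.

We make three contributions. First, we expand both estimators for spectral measures of any regularity, in any dimension. This gives asymptotic normality at almost every point. Second, we identify the non-Gaussian limits created by atoms, cusps and kinks. Third, for $d=2$ we give necessary and sufficient conditions for the Gaussian limit, pointwise and on the whole $L^q$ scale. The smoothness assumption of ES is the endpoint $q=\infty$ of this scale.

Two restrictions remain. For $p=\infty$, the measure $\Phi$ must not charge points with two maximal coordinates. For the MELE, the support of $\Phi$ must span $\mathbb R^d$; a rescaled version of $\hat\Phi$ meets the moment constraints without this assumption. The converse results are proved for $d=2$ only.

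Section 2 fixes the framework. Sections 3 and 4 contain the results for $\hat\Phi$ and $\tilde\Phi$, and Section 5 gives two examples. The proofs are in Sections 6 and 7. Like those of Einmahl, de Haan and Piterbarg (2001), ES and Clémençon et al. (2023), they frame random sets between simpler ones. We replace differentiation of a density by an $L^1$ contraction estimate and Lebesgue's theorem on monotone functions.

## 2. Spectral measures

Let $X$ have continuous marginal distribution functions $F_1,\dots,F_d$, and put $Z_j=1/\{1-F_j(X_j)\}$. Fix $p\in[1,\infty]$, write $\|\cdot\|$ for the $L_p$ norm, and let $S=\{w\in[0,\infty)^d:\|w\|=1\}$. We assume that, as $t\downarrow0$,
$$\Phi^t(\cdot):=t^{-1}\Pr[\|Z\|\ge1/t,\ Z/\|Z\|\in\cdot\,]\to\Phi(\cdot)\quad\text{weakly}.$$
We use the polar coordinates $s=1/\|z\|$ and $w=z/\|z\|$, and write $\nu(f)=\int f\,d\nu$. The measure $\mu^t=t^{-1}\Pr[tZ\in\cdot\,]$ satisfies
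$$\mu^t(s\le\sigma,\ w\in\cdot)=\sigma\Phi^{\sigma t}(\cdot),\qquad \mu^t(s\le\sigma)\le d^2\sigma.\tag{2.1}$$
It converges to the exponent measure $\mu=ds\,\Phi(dw)$. We have $\mu(z_j\ge y)=1/y$, which amounts to the moment constraints $\Phi(w_j)=1$ for $j=1,\dots,d$.

For $p<\infty$, put $S_0=S$ and $\pi_j(w)=w_j^p$. For $p=\infty$, let $S_0$ be the set of $w\in S$ with exactly one coordinate equal to $1$, and put $\pi_j(w)=\mathbf 1(w_j=1)$. *We assume throughout that $\Phi(S\setminus S_0)=0$.* This is no restriction for $p<\infty$.

To speak of distribution functions, fix a continuously differentiable map $g:[0,\infty)^d\setminus\{0\}\to\mathbb R^m$ that is homogeneous of degree zero. The choice $g(z)=(z_1,\dots,z_{d-1})/\sum_jz_j$ describes $\Phi$ completely. For $d=2$, ES take $g(z)=\theta=\arctan(z_1/z_2)$. For a signed measure $\nu$ on $S$, put
$$\nu[a]=\nu(g\le a),\qquad \nu[a;f]=\nu\big(f\,\mathbf 1(g\le a)\big),\qquad a\in\mathbb R^m.$$
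Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to each coordinate. Let $J$ be a compact cube containing $g(S)$ in its interior.

Call $a$ *regular* if $\Phi[\,\cdot\,;f]$ is differentiable at $a$ for every continuous $f$. The $l$th partial derivative is then a positive linear functional of $f$, that is, a finite measure $\Phi_{a,l}$ on $S$.

*For every $\Phi$, Lebesgue-almost every $a$ is regular.* Indeed, a coordinatewise monotone function on $\mathbb R^m$ is differentiable almost everywhere [Chabrillac and Crouzeix (1987)]. Apply this to countably many $f\ge0$, including $f=1$, whose span is dense in $C(S)$. Then use
$$|\Phi[a';f]-\Phi[a;f]|\le\|f\|_\infty(\Phi[a\vee a']-\Phi[a\wedge a']).$$
If $d=2$ and $g=\theta$, regularity just means that $\Phi[\cdot]$ has a finite derivative $\Phi'(\theta)$.

## 3. Empirical spectral measures

Let $X_1,\dots,X_n$ be independent copies of $X$, and let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$. Put $\hat Z_{ij}=n/(n+1-R_{ij})$ and $\hat w_i=\hat Z_i/\|\hat Z_i\|$. Let $k=k_n\to\infty$ with $k/n\to0$, and write $\varepsilon=k^{-1/2}$. With $\mathcal I_n=\{i:\|\hat Z_i\|\ge n/k\}$, define
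$$\hat\Phi(\cdot)=\frac1k\sum_{i\in\mathcal I_n}\mathbf 1(\hat w_i\in\cdot),\qquad \alpha_n(a)=\sqrt k\,(\hat\Phi[a]-\Phi[a]).$$

Our basic bias condition uses the bounded Lipschitz norm:
$$\sqrt k\sup_{t\le2k/n}\|\Phi^t-\Phi\|_{\rm BL}\to0.\tag{3.1}$$
It allows $\Phi^t$ and $\Phi$ to be mutually singular. For results at a single point $a$ we add the following: for every Lipschitz $f$,
$$\Phi^{t_n}[a_n;f]-\Phi[a_n;f]=o(\varepsilon+|a_n-a|)\quad\text{whenever } t_n\le 2k/n,\ a_n\to a.\tag{3.2}$$
Example 5.1 shows that both conditions can be met for every $\Phi$ and all regular $a$.

Let $W$ be Gaussian white noise with intensity $\mu$. The processes $\xi_j(y)=yW(z_j\ge y)$, with $\xi_j(0)=0$, are standard Wiener processes. Define
$$\rho(w)=\sum_j\pi_j(w)\xi_j(w_j),\qquad G(f)=W\big(f(w)\mathbf 1(s\le1)\big)-\Phi(f\rho),$$
$$H(s,w)=\sum_jw_j\,\partial_jg(w)\,\xi_j(w_j/s),\qquad \bar H(w)=\int_0^1H(s,w)\,ds.$$
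The rank transformation perturbs the radius by about $\varepsilon\rho$ and the angle by about $-\varepsilon H$. The effect of the second perturbation is
$$T_\varepsilon(a)=\varepsilon^{-1}\int_{s\le1}\{\mathbf 1(g\le a+\varepsilon H)-\mathbf 1(g\le a)\}\,d\mu.$$
Write $G[a]=G(\mathbf 1(g\le a))$. At regular points, define the centered Gaussian process
$$\alpha(a)=G[a]+\sum_{l=1}^m\Phi_{a,l}(\bar H_l).$$

The limits below hold in probability, on a space carrying $W$ and a copy of the sample for each $n$. They therefore also hold jointly in distribution.

**Theorem 3.1.** *Let $\Phi$ be arbitrary and assume (3.1).*

(i) *$\alpha_n-G[\cdot]-T_\varepsilon\to0$ in $L^1(J)$.*

(ii) *$\alpha_n\to\alpha$ in $L^q(J)$ for every $q\in(0,1)$.*

(iii) *Let $m=1$, and let $\mathcal N$ be a Lebesgue null set carrying the singular part of $\Phi\circ g^{-1}$. Then*
$$\int_J|\alpha_n|\le\int_J|\alpha|+\int_{s\le1,\ g\in\mathcal N}|H|\,d\mu+o_p(1),$$
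*with equality if the singular part is purely atomic.*

(iv) *Let $m=1$. If $\operatorname{Var}H(1,w)>0$ for $\Phi$-almost all $w$ with $g(w)=a$, then*
$$\hat\Phi[a]\to\Phi(g<a)+\mu(s\le1,\ g=a,\ H>0).$$

**Theorem 3.2.** *Assume (3.1). At every regular point $a$ where (3.2) holds, $\alpha_n(a)\to\alpha(a)$.*

For the rest of this section, let $d=2$ and $g=\theta$, and suppose that $\Phi$ is not concentrated at $\pi/4$. Identify $w\in S$ with its angle, and put
$$Y(s,\theta)=\xi_1(w_1/s)-\xi_2(w_2/s),\quad \bar Y(\theta)=\int_0^1Y(s,\theta)\,ds,\quad \psi(\theta)=\Phi'(\theta)\sin\theta\cos\theta.$$
Then $H=Y\sin\theta\cos\theta$ and $\alpha=G[\cdot]+\psi\bar Y$. Under the assumptions of ES, a change of variables turns this into their process $\alpha_p$. Let $\xi_{nj}$ be the marginal tail empirical processes in (6.1) below.

**Theorem 3.3.** *Let $\theta\in(0,\pi/2)$. Assume (3.1), and (3.2) at $\theta$.*

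(i) *Let $1\le L_n\to L\le\infty$, and put $\omega_n(y)=(\Phi[\theta+\varepsilon y]-\Phi[\theta])/(\varepsilon L_n)$. Suppose that $|\omega_n(y)|\le C(1+|y|)$ and that $\omega_n\to\omega$ at the continuity points of a monotone function $\omega$. Then*
$$\alpha_n(\theta)/L_n\to G[\theta]/L+\int_0^1\omega(H(s,\theta))\,ds.$$

(ii) *Suppose $k_{n+1}/k_n\to1$. Then $\alpha_n(\theta)$ is asymptotically normal, jointly with the finite-dimensional distributions of $(\xi_{n1},\xi_{n2})$, if and only if $\Phi[\cdot]$ is differentiable at $\theta$.*

Part (i) covers kinks, with $L_n=1$ and $\omega$ piecewise linear. It also covers cusps of order $\gamma\in(0,1)$, where the rate drops to $k^{\gamma/2}$.

In the next theorem, $U$ is a relatively open subinterval of $[0,\pi/2]$, and $\Theta$ ranges over the nondegenerate compact subintervals of $U$. For $q=\infty$ we use the supremum norm.

**Theorem 3.4.** *Let $1\le q\le\infty$. Assume (3.1) and, for all $\Theta$,*
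$$\sqrt k\sup_{t\le2k/n}\|\Phi^t[\cdot]-\Phi[\cdot]\|_{L^q(\Theta)}\to0.\tag{3.3}$$
*The following are equivalent.*

(a) *$\Phi$ is absolutely continuous on $U\cap(0,\pi/2)$, and $\psi\in L^q(\Theta)$ for all $\Theta$. For $q=\infty$, the last condition is replaced by: $\psi$ has a version that is continuous on $U$.*

(b) *$\alpha_n\to\alpha$ in $L^q(\Theta)$ for all $\Theta$, where for $q=\infty$ the limit is a continuous version of $\alpha$.*

(c) *For all $\Theta$, $\alpha_n$ converges in distribution in $L^q(\Theta)$ to some limit, which for $q=\infty$ has continuous paths.*

**Remark 3.5.** The settings of ES correspond to $q=\infty$ with $U=[0,\pi/2]$ or $U=(0,\pi/2)$. Their density $\lambda$ satisfies $\psi(\theta)=\|(\sin\theta,\cos\theta)\|\,\lambda(\cos\theta,\sin\theta)$. Hence their continuity assumption is condition (a) for $U=[0,\pi/2]$.

Let $\mathcal D_T$ be their $L^1$ distance between densities. Since $\mu^t$ and $\mu$ have the same margins, the total variation of $\Phi^t-\Phi$ is $O(\mathcal D_{1/(2t)}(2t))$. For $\Theta\subset(0,\pi/2)$, the norms in (3.1) and (3.3) are also $O(\mathcal D_T(2t)+1/T)$. So their bias conditions imply ours when imposed for all $t\le4k/n$ instead of at $t=k/n$. This uniformity is the only respect in which we assume more, and it is automatic for the power bounds in their examples.

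## 4. Imposing the moment constraints

Put $v(w)=(w_1-w_d,\dots,w_{d-1}-w_d)^\top$. Following ES, let the weights $(\tilde p_i:i\in\mathcal I_n)$ solve
$$\text{maximize }\prod_ip_i\quad\text{subject to}\quad p_i>0,\quad\sum_ip_i=1,\quad\sum_ip_iv(\hat w_i)=0.\tag{4.1}$$
Set $\tilde Q=\sum_i\tilde p_i\mathbf 1(\hat w_i\in\cdot)$ and $\tilde\Phi=\tilde Q/\tilde Q(w_d)$. If (4.1) has no solution, set $\tilde\Phi=\hat\Phi$. Write $\delta_n(a)=\sqrt k(\tilde\Phi[a]-\Phi[a])$.

Define the Gaussian vector $M$ by
$$M_j=G(w_j)-\int_{s\le1}w_j\Big\{\xi_j(w_j/s)-\sum_i\pi_i(w)\xi_i(w_i/s)\Big\}\,d\mu.\tag{4.2}$$
If the support of $\Phi$ spans $\mathbb R^d$, then $\Sigma=\Phi(vv^\top)$ is invertible. In that case put
$$\ell(w)=M_d+\{v(w)-\Phi(w_dv)\}^\top\Sigma^{-1}v(M),$$
$$\tilde G(f)=G(f)-\Phi(f\ell),\qquad\delta(a)=\alpha(a)-\Phi[a;\ell].$$
We can now state our main results.

**Theorem 4.1.** *Let $d\ge2$, let $\Phi$ be any spectral measure whose support spans $\mathbb R^d$, and assume (3.1). With probability tending to one, (4.1) has a unique solution. Theorems 3.1 and 3.2 hold with $(\hat\Phi,\alpha_n,G,\alpha)$ replaced by $(\tilde\Phi,\delta_n,\tilde G,\delta)$. In particular,*
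$$\sqrt k\,(\tilde\Phi[\cdot]-\Phi[\cdot])\to\delta$$
*in $L^q(J)$ for every $q\in(0,1)$, and at every regular point where (3.2) holds.*

**Theorem 4.2.** *Let $d=2$, and let $\Phi$ not be concentrated at $\pi/4$. Theorems 3.3 and 3.4 hold with the same replacements.*

Thus, for $d=2$ and under the respective assumptions on $k$, the MELE behaves as follows.

| Gaussian limit | Necessary and sufficient condition |
|---|---|
| at $\theta$, jointly with the margins | $\Phi[\cdot]$ differentiable at $\theta$ |
| in $L^q[0,\pi/2]$, $0<q<1$ | none |
| in $L^1[0,\pi/2]$ | $\Phi$ absolutely continuous on $(0,\pi/2)$ |
| in $L^q[0,\pi/2]$, $1<q<\infty$ | in addition, $\psi\in L^q$ |
| uniformly, with continuous paths | in addition, $\psi$ continuous on $[0,\pi/2]$ |

For $p=1$ and $m=1$, $\int_J|\delta_n|$ is $\sqrt k$ times the Wasserstein distance between the images of $\tilde\Phi$ and $\Phi$ under $g$. This distance is therefore always $O_p(k^{-1/2})$, and part (iii) of Theorem 3.1 gives its limit law in discrete models. With a singular continuous part we obtain only the upper bound.

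**Remark 4.3.** The support condition fails for factor models with fewer than $d$ factors. The constraints can then be imposed by rescaling, in the spirit of Hall and Tajvidi (2000). Let $w^*$ have coordinates $w_j/\hat\Phi(w_j)$, and put
$$\Phi^*(f)=\hat\Phi\big(\|w^*\|\,f(w^*/\|w^*\|)\big).$$
This is always a spectral measure. With no support condition, Theorems 3.1(i)–(iii) and 3.2 hold for $\Phi^*$ once $\xi_j$ is replaced by $\xi_j+M_j$ in $\rho$ and $H$. The proof is at the end of Section 7.

## 5. Examples

**Example 5.1** (All extreme-value distributions). Let $\Phi$ be arbitrary and put $m_0=\Phi(S)$. Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process, and let $V_i$ be independent with law $\Phi/m_0$. The coordinatewise maximum $X=\max_im_0V_i/\Gamma_i$ has the extreme-value distribution with unit-Fréchet margins and spectral measure $\Phi$. Also $X_j\le Z_j\le X_j+1$.

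Put $R=m_0/\Gamma_1$ and $N=d\{1+m_0/(\Gamma_2-\Gamma_1)\}$. Then $R$, $V_1$ and $N$ are independent, and
$$\|Z-RV_1\|\le N,\qquad\|Z\|\le d(1+R),\qquad\Pr[N>x]=O(1/x).$$
The event $\{N>1/(4t),\ \|Z\|\vee R\ge1/t\}$ has probability $O(t^2)$. Given $N\le1/(4t)$, the events $\{\|Z\|\ge1/t\}$ and $\{R\ge1/t\}$ differ with probability $O(t^2N)$. On the second of them, $Z/\|Z\|$ is within $2tN$ of $V_1$. Finally, $\Pr[R\ge1/t]=m_0t+O(t^2)$ and $E[N;N\le1/(4t)]=O(\log(1/t))$. Hence $\|\Phi^t-\Phi\|_{\rm BL}=O(t\log(1/t))$, and for Lipschitz $f$,
$$|\Phi^t[a';f]-\Phi[a';f]|\le Ct\log(1/t)+C\,E\big[\Phi[a'+CtN]-\Phi[a'-CtN];\ N\le1/(4t)\big].$$
If $a$ is regular, then $\Phi[a'+h]-\Phi[a'-h]\le Ch+o(|a'-a|)$ as $a'\to a$, uniformly in $h>0$.

Thus $k=o((n/\log n)^{2/3})$ implies (3.1), and (3.2) at all regular points. For such $k$ and every extreme-value distribution covered by Theorem 4.1, the MELE is asymptotically normal at almost every point.

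**Example 5.2** (Marshall–Olkin). Let $d=2$, $p<\infty$, $c=2^{-1/p}$ and $0<\beta<1$. In Example 5.1, let $\Phi$ have mass $1-\beta$ at each of $0$ and $\pi/2$, and mass $\beta/c$ at $\pi/4$. Splitting $W$ over the three rays gives $\xi_j=B_0+B_j$. Here $B_0,B_1,B_2$ are independent Wiener processes with variance parameters $\beta,1-\beta,1-\beta$.

By time inversion, $sY(s,\pi/4)=s(B_1-B_2)(c/s)$ is a multiple of a Wiener process. Theorem 4.1 and Lévy's arcsine law yield
$$\tilde\Phi[\pi/4]\xrightarrow{d}1-\beta+(\beta/c)A,\qquad A\sim\operatorname{Beta}(\tfrac12,\tfrac12).$$
So the MELE is inconsistent at the interior atom.

Next let $0<\theta<\pi/4$. Put $B=\beta(B_1+B_2)/2-(1-\beta)B_0$ and $\bar Y=\bar Y(\pi/4)$. The masses that $G$ gives to $\pi/2$, $0$ and $\pi/4$ are $G_1$, $G_2$ and $-B(c)/c$, where $G_j=\beta B_j(1)-(1-\beta)B_0(1)$. By (4.2), $M_j=G_j-B(c)+(-1)^j\beta\bar Y/2$. Therefore
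$$\alpha(\theta)=G_2,\qquad\delta(\theta)=\beta B(1)+(1-\beta)B(c)-\beta\bar Y/2.$$
The variable $\bar Y$ is not a function of $\alpha$. So the formula of ES that expresses $\delta$ through $\alpha$ fails in the presence of a singular part.

The process $B$ has variance parameter $\beta(1-\beta)(1-\beta/2)$ and is independent of $\bar Y$, whose variance is $4c(1-\beta)$. Hence
$$\frac{\operatorname{Var}\delta(\theta)}{\operatorname{Var}\alpha(\theta)}=(1-\beta/2)\{\beta^2+c(1-\beta^2)\}+c\beta.$$
The ratio tends to $c<1$ as $\beta\downarrow0$, and to $c+1/2$ as $\beta\uparrow1$. The latter exceeds $1$ if $p>1$. Both variances are continuous functions of integrals of continuous covariance kernels against $\Phi$. They thus change little if the interior atom is replaced by a narrow, symmetric, continuous density. For $1<p<\infty$, this gives a negative answer to the question in Remark 4.3 of ES of whether the MELE is always the more efficient estimator.

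## 6. Proofs of Theorems 3.1–3.4

We write $\tau=k/n$ and assume (3.1). The letter $C$ denotes a constant that may change between occurrences. Limits of random quantities are in (outer) probability.

**A. The special construction.** Put
$$\mu_n=\frac1k\sum_{i=1}^n\mathbf 1(\tau Z_i\in\cdot),\qquad W_n=\sqrt k(\mu_n-\mu^\tau),\qquad\xi_{nj}(y)=yW_n(z_j\ge y).\tag{6.1}$$
We use three standard facts.

1. $\operatorname{Var}W_n(f)\le\mu^\tau(f^2)$. By Lindeberg's theorem, the $W_n(f)$ converge jointly in distribution to the $W(f)$, for bounded, $\mu$-a.e. continuous $f$ that vanish for large $s$.
2. The process $\xi_{nj}(y)/(1+y)^{3/4}$ converges weakly in $\ell^\infty[0,\infty)$ to $\xi_j(y)/(1+y)^{3/4}$. This is the weighted limit theorem for the uniform tail empirical process, in the variable $1/y$; see Lhaut and Segers (2023), Proposition 2.
3. Let $\varphi(s,w)=\mathbf 1_I(s)f(w)$, where $I\subset(0,1]$ is an interval and $0\le f\le1$. The maximal inequality for VC classes [van der Vaart and Wellner (1996), Theorem 2.14.1] gives $E\sup_a|W_n(\varphi\mathbf 1(g\le a))|\le C\mu^\tau(s\in I)^{1/2}$. For $d=2$, this process is asymptotically equicontinuous on compact intervals that contain no atom of $\Phi$ [van der Vaart (1998), Theorem 19.28].

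Apply the almost sure representation theorem [van der Vaart and Wellner (1996), Theorem 1.10.4 and Addendum 1.10.5] to the weighted $\xi_{nj}$ and to $W_n(f)$, for a countable family of continuous, compactly supported $f$ dense in $L^2(\mu)$. The variance bound extends the convergence to the other $f$. We may thus assume that the limits in facts 1 and 2 hold in probability. In particular, $\mu_n\to\mu$ weakly on $\{s\le1\}$.

**B. The effect of the ranks.** For a sample point $z=\tau Z_i$, let $\hat z=\tau\hat Z_i$, with polar coordinates $(\hat s,\hat w)$. Then
$$\hat z_j=z_j/\{1+\varepsilon\xi_{nj}(z_j)\}.$$
Choose the integer $r_n$ with $k^{-3/5}\le2^{-r_n}<2k^{-3/5}$. By (2.1), the points with $s\le2^{-r_n}$ have $\mu_n$-mass $o_p(\varepsilon)$, and we discard them. Uniformly over the remaining points,
$$\xi_{nj}(z_j)=O_p(1\vee s^{-3/4}),\qquad\varepsilon\xi_{nj}(z_j)=O_p(k^{-1/20}).$$
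In the variables $\log z_j$, the partial derivatives of $g$ are the bounded, uniformly continuous functions $w_j\partial_jg(w)$. Put $\hat H=\sqrt k\{g(z)-g(\hat z)\}$. The mean value theorem and fact 2 give
$$\max s^{3/4}|\hat H-H|\to0,\qquad\sup_{s\le1,\,w}s^{3/4}|H(s,w)|<\infty\ \text{ a.s.},\tag{6.2}$$
the maximum being over the remaining points with $s\le1$.

By (2.1), for $I=(\sigma,\sigma']\subset(0,2]$,
$$\mu^\tau(s\in I,w\in\cdot)-|I|\Phi=\sigma'(\Phi^{\sigma'\tau}-\Phi)-\sigma(\Phi^{\sigma\tau}-\Phi).\tag{6.3}$$
Define the signed measure
$$\nu_n(f)=\sqrt k\int f(\hat w)\{\mathbf 1(\hat s\le1)-\mathbf 1(s\le1)\}\,d\mu_n.$$

**Lemma 6.1.** *The total variation of $\nu_n$ is $O_p(1)$, and $\nu_n(f)\to-\Phi(f\rho)$ for bounded, $\Phi$-a.e. continuous $f$. For $d=2$, $\nu_n[\theta]\to-\Phi[\theta;\rho]$ uniformly on compact intervals that contain no atom of $\Phi$.*

*Proof.* Only points with $y:=(s-1)/\varepsilon=O_p(1)$ contribute. Regard $\sqrt k\mu_n$ as a measure in $(y,w)$. For Lipschitz $f$, its integral of $\mathbf 1(y_1<y\le y_2)f(w)$ has mean $(y_2-y_1)\Phi(f)+o(1)$, by (6.3) and (3.1). The variance of this integral is $O(\varepsilon)$. So the measure converges vaguely to $dy\,\Phi(dw)$.

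On $S_0$ the partial derivatives of $\log\|z\|$ in $\log z_j$ are the $\pi_j$. Hence
$$\hat s=1+\varepsilon\{y+\rho(w)+o_p(1)\},$$
uniformly for bounded $y$ and for $w$ in compact subsets of $S_0$. Moreover $\hat w-w\to0$ uniformly.

The set $S_0$ is open in $S$, has full measure, and $\rho$ is continuous on it. The graph $y=-\rho(w)$ is a null set for the limit measure. The part of $\nu_n$ due to points with $\hat s\le1<s$ thus converges weakly to $\rho^-\Phi$, and the part due to points with $s\le1<\hat s$ converges weakly to $-\rho^+\Phi$. The assertions follow, the last one by monotonicity of each part. $\square$

**C. Framing.** Fix $\eta=2^{-r_0}$. Take a finite partition of $(\eta,1]$ into intervals $I$, and a finite Lipschitz partition of unity $\{f\}$ on $S$. The products $\varphi=\mathbf 1_I(s)f(w)$ sum to $\mathbf 1(\eta<s\le1)$. As $H$ is continuous, we can arrange that on the support of each $\varphi$ it is within $\eta/2$ of a rational vector $c_\varphi$.

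These choices are random, but they can be made from a countable list and do not depend on $n$. Convergence in probability for each fixed choice therefore carries over to them. Put
$$e_{n,\varphi}(a)=\sqrt k(\mu_n-\mu)(\varphi\mathbf 1(g\le a))=W_n(\varphi\mathbf 1(g\le a))+B_{n,\varphi}(a),$$
where $B_{n,\varphi}$ is the bias term. Write $e_{n,r}$ and $B_{n,r}$ when $\varphi=\mathbf 1(2^{-r}<s\le2^{1-r})$.

Let $K$ be a large constant. By (6.2), for large $n$ the following hold with probability as close to one as we wish:

- $|\hat H-c_\varphi|\le\eta$ on the support of each $\varphi$;
- $\varepsilon|\hat H|\le h_r:=K\varepsilon2^{3r/4}$ on $\{2^{-r}<s\le2^{1-r}\}$, for $r_0<r\le r_n$.

Note that $h_r\le Kk^{-1/20}$. Since $g(\hat z)\le a$ is equivalent to $g(z)\le a+\varepsilon\hat H$, monotonicity gives
$$E_n^-+T_n^--\Delta_n\le\alpha_n-\nu_n[\cdot]\le E_n^++T_n^++\Delta_n,\tag{6.4}$$
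where
$$E_n^\pm(a)=\sum_\varphi e_{n,\varphi}(a+\varepsilon(c_\varphi\pm\eta)),$$
$$T_n^\pm(a)=\varepsilon^{-1}\sum_\varphi|I|\{\Phi[a+\varepsilon(c_\varphi\pm\eta);f]-\Phi[a;f]\},$$
$$\Delta_n(a)=\sum_{r_0<r\le r_n}\Big\{|e_{n,r}(a+h_r)|+|e_{n,r}(a-h_r)|+\frac{\Phi[a+h_r]-\Phi[a-h_r]}{2^r\varepsilon}\Big\}+o_p(1).$$
The $o_p(1)$ term accounts for the region $s\le2^{-r_n}$ and is uniform in $a$.

Given a seminorm $\|\cdot\|_*$, call a term *negligible* if its seminorm tends to zero in probability as first $n\to\infty$ and then $\eta\downarrow0$.

**Lemma 6.2.** *Let $\|\cdot\|_*$ be the norm of $L^1(J)$, or the absolute value at a regular point where (3.2) holds. Up to negligible terms,*
$$T_n^-\le\alpha_n-G[\cdot]\le T_n^+.$$

*Proof.* We check three statements, in which $\varphi$ and $c$ are fixed.

*Step 1: $\|B_{n,\varphi}(\cdot+\varepsilon c)\|_*\to0$ and $\sum_r\|B_{n,r}(\cdot\pm h_r)\|_*\to0$.* For $|\chi|\le1$, the function $x\mapsto\int_J\chi(a)\mathbf 1(x\le a+h)\,da$ is bounded and Lipschitz, uniformly in $\chi$ and $h$. By duality,
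$$\int_J|\nu[a+h;f]|\,da\le C_f\|\nu\|_{\rm BL}\tag{6.5}$$
for every signed measure $\nu$ and Lipschitz $f$. In the $L^1$ case the claim now follows from (6.3) and (3.1), the $r$th term being $o(1)2^{-r}$ uniformly in $r$. In the pointwise case it follows from (6.3) and (3.2), the $r$th term being $o(1)2^{-r}(1+K2^{3r/4})$.

*Step 2: $\|W_n(\varphi\mathbf 1(g\le\cdot+\varepsilon c))-W(\varphi\mathbf 1(g\le\cdot))\|_*\to0$.* Let $a$ be a continuity point of $\Phi[\cdot]$, as every regular point is. By weak convergence of $\Phi^\tau$, removing the shift $\varepsilon c$ changes the first term by a variable whose variance tends to zero. Fact 1 then gives convergence at $a$. Second moments are bounded uniformly in $a$, so convergence in $L^1(J)$ follows.

*Step 3: $\|\Phi[\cdot+h]-\Phi[\cdot-h]\|_*\le Ch$ for $h>0$.* In the pointwise case this is due to differentiability. In the $L^1$ case it follows from
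$$\int_J|\mathbf 1(x\le a+h)-\mathbf 1(x\le a+h')|\,da\le C|h-h'|.\tag{6.6}$$

By Steps 1 and 3 and fact 3, $\|\Delta_n\|_*$ is bounded by $o_p(1)$ plus a variable with mean at most $C\sum_{r>r_0}(2^{-r/2}+K2^{-r/4})$. So $\Delta_n$ is negligible. By Steps 1 and 2, $E_n^\pm\to W(\eta<s\le1,g\le\cdot)$. The missing part $W(s\le\eta,g\le\cdot)$ is distributed as $\sqrt\eta\,W(s\le1,g\le\cdot)$ and is negligible. Lemma 6.1 gives $\nu_n[\cdot]\to-\Phi[\,\cdot\,;\rho]$ in $\|\cdot\|_*$. Insert all this into (6.4). $\square$

**Proof of Theorem 3.2.** At a regular point $a$,
$$T_n^\pm(a)\to\sum_\varphi|I|\sum_l(c_{\varphi,l}\pm\eta)\Phi_{a,l}(f).$$
This limit differs from $\sum_l\int_\eta^1\Phi_{a,l}(H_l(s,\cdot))\,ds$ by at most $2\eta\sum_l\Phi_{a,l}(S)$. Let $\eta\downarrow0$ and apply Lemma 6.2. $\square$

**Proof of Theorem 3.1.** (i) The contribution of $\{\eta<s\le1\}$ to $T_\varepsilon$ lies between $T_n^-$ and $T_n^+$. By (6.6), $\int_J|T_n^+-T_n^-|\le C\eta$, and the contribution of $\{s\le\eta\}$ has $L^1$ norm at most $C\int_{s\le\eta}|H|\,d\mu$. The latter tends to zero with $\eta$, by (6.2). Apply Lemma 6.2.

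(ii) Fix a realization, and choose $K$ such that $|H|\le Ks^{-3/4}$. At a regular point $a$, the contribution of $\{s\le\eta\}$ to $T_\varepsilon(a)$ is bounded by
$$\varepsilon^{-1}\int_0^\eta\big(\Phi[a+K\varepsilon s^{-3/4}]-\Phi[a-K\varepsilon s^{-3/4}]\big)\,ds\le C_aK\eta^{1/4}.\tag{6.7}$$
The argument for Theorem 3.2 now shows that $T_\varepsilon(a)\to\alpha(a)-G[a]$. By (6.6), $T_\varepsilon$ is bounded in $L^1(J)$, so $|T_\varepsilon|^q$ is uniformly integrable for $q<1$. Vitali's theorem and (i) give (ii).

(iii) Write $T_\varepsilon=T_\varepsilon'+T_\varepsilon''$, according as $g\notin\mathcal N$ or $g\in\mathcal N$. Bound each part by the left side of (6.7), with $\eta=1$ and the corresponding part of $\Phi$. A singular measure has derivative zero almost everywhere, so $T''_\varepsilon\to0$ almost everywhere. The bound for $T'_\varepsilon$ is an average of translates of an integrable density, and it converges in $L^1$. So $T_\varepsilon'$ is uniformly integrable, and $T'_\varepsilon\to\alpha-G[\cdot]$ in $L^1(J)$.

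We have $\big||\alpha+T''_\varepsilon|-|\alpha|-|T''_\varepsilon|\big|\le2(|\alpha|\wedge|T''_\varepsilon|)$. By (i) and dominated convergence,
$$\int_J|\alpha_n|=\int_J|\alpha|+\int_J|T_\varepsilon''|+o_p(1).$$
By Fubini's theorem, the last integral is at most $\int_{s\le1,g\in\mathcal N}|H|\,d\mu$.

Consider the contribution of a single atom $a_0$. Its integrand is nonnegative for $a<a_0$ and nonpositive for $a\ge a_0$, so nothing cancels. Its $L^1(\mathbb R)$ norm is thus exactly $\int_{s\le1,g=a_0}|H|\,d\mu$, and its mass concentrates at $a_0$ as $\varepsilon\to0$. The norms of finitely many such contributions add up in the limit, and the remaining atoms contribute uniformly little. This proves equality in the atomic case.

(iv) Let $c\ne0$. Enclose $x\mapsto\mathbf 1(x\le a+\varepsilon c)$ between two $O(1/\varepsilon)$-Lipschitz functions that agree with it when $|x-a-\varepsilon c|\ge\varepsilon|c|/2$. By (6.3), (3.1) and the variance bound,
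$$\mu_n(\varphi\mathbf 1(g\le a+\varepsilon c))\to\mu(\varphi\mathbf 1(g<a))+\mathbf 1(c>0)\,\mu(\varphi\mathbf 1(g=a)).$$
Frame as in part C, choosing $c_\varphi\neq\pm\eta$. Bound the contribution of $\{s\le\eta\}$ by its mass, and use Lemma 6.1. Up to $C\eta+o_p(1)$, we find that $\hat\Phi[a]-\Phi(g<a)$ lies between the two numbers $\mu(s\le1,g=a,H>\pm2\eta)$.

By homogeneity of $\mu$, $\operatorname{Var}H(s,w)=\operatorname{Var}H(1,w)/s$. Fubini's theorem then gives $\mu(s\le1,g=a,H=0)=0$ almost surely. Let $\eta\downarrow0$. $\square$

**D. The bivariate case.** In the rest of this section, $d=2$ and $\Phi$ is not concentrated at $\pi/4$.

**Lemma 6.3.** *$\operatorname{Var}\bar Y(\theta)>0$ for all $\theta\in[0,\pi/2]$.*

*Proof.* We have $\bar Y(\theta)=W(\kappa)$, where
$$\kappa(z)=w_1\log_+(z_1/w_1)-w_2\log_+(z_2/w_2)$$
and a term with $w_j=0$ is zero. If the variance vanishes, then $\kappa(xu)=0$ for all $x>0$ and $\Phi$-almost all $u$. Assume without loss of generality that $w_1>0$. The set $\{u_1>0\}$ has positive measure. On it, letting $x\to\infty$ forces $w_2=w_1$ and $u_2=u_1$. Then $w_2>0$, so likewise $u_1=u_2$ almost everywhere on $\{u_2>0\}$. Hence $\Phi$ is concentrated at $\pi/4$, a contradiction. $\square$

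**Lemma 6.4.** *Let $0<\theta<\pi/2$. Let $\omega$ be nondecreasing, with $y\omega(y)\ge0$ and $|\omega(y)|\le C(1+|y|)$. If $\int_0^1\omega(H(s,\theta))\,ds$ has no component in the Wiener chaoses of order $2$ and higher, then $\omega(y)=cy$ for some $c$.*

*Proof.* The covariance of $\xi_i(y)$ and $\xi_j(y')$ is $yy'\mu(z_i\ge y,z_j\ge y')$. It is homogeneous of degree one and lies in $[0,y\wedge y']$. So $H(s,\theta)$ has variance $\sigma^2/s$, with $\sigma>0$ by Lemma 6.3. The correlation of $H(s,\theta)$ and $H(s',\theta)$ has the form $\gamma(\log(s/s'))$, where $\gamma$ is continuous and $|\gamma(x)|\le Ce^{-|x|/2}$.

Let $c_i(s)$ be the coefficients of $y\mapsto\omega(\sigma s^{-1/2}y)$ in the orthonormal Hermite basis. Then $|c_i(s)|\le Cs^{-1/2}$. The $i$th chaos component of the integral has variance
$$\int_0^1\!\!\int_0^1c_i(s)c_i(s')\gamma(\log(s/s'))^i\,ds\,ds'=\int_{\mathbb R}\Big|\int_0^1c_i(s)e^{\mathrm ix\log s}\,ds\Big|^2f_i(x)\,dx,$$
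where $f_i$ is the spectral density of $\gamma^i$. As $\gamma^i$ decays exponentially, $f_i$ is real analytic, and hence positive almost everywhere.

The hypothesis and uniqueness of Fourier transforms now give $c_i=0$ almost everywhere, for all $i\ge2$. Choosing one $s$ at which all these coefficients vanish, we see that $\omega$ is affine almost everywhere. Monotonicity and the sign condition give $\omega(y)=cy$. $\square$

**Proof of Theorem 3.3.** (i) Choose the partition of unity so that one of its members equals $1$ near $\theta$. For large $n$,
$$T_n^\pm(\theta)/L_n=\sum_I|I|\,\omega_n(c_I\pm\eta),$$
where $|c_I-H(s,\theta)|\le\eta/2$ for $s\in I$. Asymptotically, both sums lie between the two integrals $\int_\eta^1\omega(H(s,\theta)\pm2\eta)\,ds$. The variable $H(s,\theta)$ has a continuous law, and $\omega$ has countably many jumps. By dominated convergence, both integrals tend almost surely to $\int_0^1\omega(H(s,\theta))\,ds$ as $\eta\downarrow0$.

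Divide (6.4) by $L_n$. Step 1 of Lemma 6.2 is unchanged. The growth bound on $\omega_n$ replaces Step 3 and makes $\Delta_n(\theta)/L_n$ negligible. If $L<\infty$, that bound shows that $\theta$ is not an atom, so Step 2 and Lemma 6.1 apply. If $L=\infty$, then $E_n^\pm(\theta)$ and $\nu_n[\theta]$ are $O_p(1)$ and vanish after the division. This proves (i). The proof is also valid along subsequences.

(ii) Sufficiency follows from Theorem 3.2. For necessity, assume joint asymptotic normality and put $D(h)=(\Phi[\theta+h]-\Phi[\theta-h])/h$.

Suppose that $D$ is unbounded. Then there are $h_i\downarrow0$ with $D(h_i)\to\infty$ and $\sup_{h\ge h_i}D(h)\le2D(h_i)$. Since $k_{n+1}/k_n\to1$, there is a subsequence along which $\varepsilon\in[h_i,2h_i]$. Along it, take $L_n=\sup_{h\ge\varepsilon}D(h)$. Then
$$L_n\to\infty,\qquad|\omega_n(y)|\le1\vee|y|,\qquad\omega_n(1)-\omega_n(-1)\ge1/4.$$
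By Helly's theorem, a further subsequence of $\omega_n$ has a nonconstant limit $\omega$. As $\alpha_n(\theta)$ is tight, (i) gives $\int_0^1\omega(H(s,\theta))\,ds=0$ almost surely. Lemmas 6.4 and 6.3 imply $\omega=0$, a contradiction.

So $D$ is bounded, and we take $L_n=1$. Let $\omega$ be any subsequential limit of $\omega_n$. By (i) and the assumption,
$$A=G[\theta]+\int_0^1\omega(H(s,\theta))\,ds$$
is jointly Gaussian with $\xi=(\xi_1,\xi_2)$, and so is $G[\theta]$. The integral is $\xi$-measurable, and thus equals $E[A\mid\xi]-E[G[\theta]\mid\xi]$. It therefore has no chaos component of order $2$ or higher, and Lemma 6.4 gives $\omega(y)=cy$.

By Lemma 6.3, $c$ is determined by $\operatorname{Cov}(A,\bar Y(\theta))$, so it does not depend on the subsequence. Hence $\omega_n(\pm1)\to\pm c$. Monotonicity of $\Phi[\cdot]$ and $k_{n+1}/k_n\to1$ yield $\Phi'(\theta)=c$. $\square$

**Proof of Theorem 3.4.** Note first that for $q=\infty$, (3.3) excludes an atom at an endpoint of $[0,\pi/2]$ that belongs to $U$, because $\Phi^t$ has no such atom.

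(a)⇒(b). We repeat part C with $\log(z_1/z_2)$ in place of $g$. Its partial derivatives in $\log z_j$ are $\pm1$, so (6.2) holds with $Y$ in place of $H$. The shift $a+h$ becomes
$$\theta\oplus h=\arctan(e^h\tan\theta),$$
which fixes both endpoints, and (6.4) remains valid.

Let $\Theta'\subset U$ be a compact interval that is a neighborhood of $\Theta$ in $[0,\pi/2]$. We have $|\theta\oplus h-\theta|\le|h|/2$, and the derivative of $\theta\oplus h$ in $\theta$ lies in $[e^{-|h|},e^{|h|}]$. So for small $h$, composition with this shift is a uniformly bounded map from $L^q(\Theta')$ to $L^q(\Theta)$. As $h\to0$ it converges strongly to the restriction map; for $q=\infty$ this holds on continuous functions. By (a),
$$\Phi[\theta\oplus h;f]-\Phi[\theta;f]=\int_0^h(f\psi)(\theta\oplus x)\,dx.\tag{6.8}$$
For $q=\infty$ this holds at an endpoint in $U$ too, since integrability of $\Phi'$ forces the continuous function $\psi$ to vanish there.

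We now verify the steps of Lemma 6.2 for the norm of $L^q(\Theta)$. Integration by parts and (6.5) give
$$|\nu[\theta;f]|\le C_f(|\nu[\theta]|+\|\nu\|_{\rm BL}).$$
So Step 1 follows from (6.3), (3.1) and (3.3). Step 3 follows from (6.8) and Minkowski's inequality, for small $h$, which suffices as $h_r\le Kk^{-1/20}$.

For $q<\infty$, Step 2 follows from convergence at almost every point and the $O_p(1)$ bound on the supremum in fact 3. For $q=\infty$, there is no atom in $\Theta'$, and Step 2 follows from the equicontinuity in fact 3. In both cases Lemma 6.1 gives convergence of $\nu_n[\cdot]$ in $L^q(\Theta)$. The conclusion of Lemma 6.2 therefore holds.

By (6.8), $T_n^\pm\to\psi\sum_\varphi|I|(c_\varphi\pm\eta)f$ in $L^q(\Theta)$. This limit is within $2\eta\psi$ of $\psi\int_\eta^1Y(s,\cdot)\,ds$. Letting $\eta\downarrow0$ gives (b).

(b)⇒(c) is immediate.

(c)⇒(a). The sequence $\alpha_n$ is tight in $L^1(\Theta)$, and compact subsets of $L^1$ are uniformly integrable. By Theorem 3.1(ii), it follows that $\alpha_n\to\alpha$ in $L^1(\Theta)$. Theorem 3.1(i) then gives $T_\varepsilon\to\psi\bar Y$ in $L^1(\Theta)$.

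On the other hand, let $\chi$ be continuous with compact support in $U\cap(0,\pi/2)$. By Fubini's theorem and dominated convergence,
$$\int\chi T_\varepsilon\,d\theta=\int_{s\le1}\varepsilon^{-1}\int_{\theta-\varepsilon H}^{\theta}\chi(x)\,dx\,d\mu\to\int\chi\,\bar Y\sin\theta\cos\theta\,d\Phi.$$
Compare the two limits for a countable dense family of $\chi$. Almost surely, $\bar Y$ vanishes almost everywhere with respect to the singular part of $\Phi$ on $U\cap(0,\pi/2)$. By Lemma 6.3 and Fubini's theorem, that singular part is zero.

The limit in (c) has the law of $\alpha$ in $L^1(\Theta)$. So almost surely $\alpha$ belongs to $L^q(\Theta)$, or has a continuous version if $q=\infty$. The process $G[\cdot]$ is bounded. For $q=\infty$ it is continuous on $U$, since $U$ contains no atom. Finally, $\bar Y$ is continuous and almost surely nonzero at any given $\theta_0\in U$. Near $\theta_0$, the function $\psi=(\alpha-G[\cdot])/\bar Y$ therefore has the property stated in (a). Compactness of $\Theta$ completes the proof. $\square$

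## 7. Proofs of Theorems 4.1–4.2

**Lemma 7.1.** *Under (3.1), $\hat\Phi\to\Phi$ weakly and $M_{nj}:=\sqrt k\{\hat\Phi(w_j)-1\}\to M_j$.*

*Proof.* The first claim follows from Lemma 6.1, the weak convergence of $\mu_n$ and the uniform convergence $\hat w-w\to0$. For the second, write
$$M_{nj}=W_n(w_j\mathbf 1(s\le1))+\nu_n(w_j)+\sqrt k(\Phi^\tau-\Phi)(w_j)+\int_{s\le1}\sqrt k(\hat w_j-w_j)\,d\mu_n.$$
The first three terms converge together to $G(w_j)$. By part B of Section 6, the last integrand is uniformly $O_p(s^{-3/4})$. Uniformly for $s\in[\eta,1]$ and $w$ in compact subsets of $S_0$, it converges to
$$-w_j\Big\{\xi_j(w_j/s)-\sum_i\pi_i(w)\xi_i(w_i/s)\Big\}.$$
By (2.1), $E\int_{s\le\eta}s^{-3/4}\,d\mu_n\le C\eta^{1/4}$. Since $\mu_n\to\mu$ weakly, (4.2) follows. $\square$

**Proof of Theorem 4.1.** We use the Lagrange multiplier argument of Owen (2001), as ES do. By Lemma 7.1, $\hat\Phi(v)=O_p(\varepsilon)$ and $\hat\Phi(vv^\top)\to\Sigma$. Uniformly for $|\lambda|\le K\varepsilon$,
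$$\hat\Phi(\log(1+\lambda^\top v))=\lambda^\top\hat\Phi(v)-\tfrac12\lambda^\top\Sigma\lambda+o_p(\varepsilon^2).$$
For large $K$ this is negative on $|\lambda|=K\varepsilon$, with probability close to one, and it is zero at $\lambda=0$. So with probability tending to one there is a stationary point $\tilde\lambda=O_p(\varepsilon)$.

The weights $\tilde p_i=1/[\,|\mathcal I_n|\{1+\tilde\lambda^\top v(\hat w_i)\}]$ then satisfy the constraints in (4.1). For any other feasible vector $(p_i)$,
$$\sum_i\log(p_i/\tilde p_i)<\sum_i(p_i/\tilde p_i-1)=0.$$
Hence they form the unique solution.

The density of $\tilde\Phi$ with respect to $\hat\Phi$ is $1/(1+\tilde\lambda^\top v)$ divided by $\hat\Phi(w_d/(1+\tilde\lambda^\top v))=1+O_p(\varepsilon)$. Uniformly on $S$, therefore,
$$d\tilde\Phi/d\hat\Phi=1-\varepsilon\ell_n+O_p(\varepsilon^2),\qquad\ell_n=x_n^\top v+y_n,\qquad(x_n,y_n)=O_p(1).$$
Integrate $w_j$ and use $\tilde\Phi(w_j)=1$. This gives $\Phi(w_j\ell_n)=M_j+o_p(1)$ for all $j$. Since $\Phi(v)=0$ and $\Phi(w_d)=1$, we obtain
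$$\Sigma x_n\to v(M),\qquad x_n^\top\Phi(w_dv)+y_n\to M_d.$$
Thus $\ell_n\to\ell$ uniformly, and
$$\sup_a\big|\delta_n(a)-\alpha_n(a)+\hat\Phi[a;\ell]\big|\to0.\tag{7.1}$$

The function $\hat\Phi[\,\cdot\,;\ell]$ is uniformly $O_p(1)$. It converges to $\Phi[\,\cdot\,;\ell]$ at every continuity point of $\Phi[\cdot]$, and hence in $L^q(J)$ for all $q<\infty$. So Theorem 3.2 and parts (i), (ii) and (iv) of Theorem 3.1 carry over. Part (iii) follows from part (i) exactly as before. $\square$

**Proof of Theorem 4.2.** For $d=2$, the support spans $\mathbb R^2$ unless $\Phi$ is concentrated at $\pi/4$, by the moment constraints. So (7.1) holds. Moreover, $\hat\Phi[\,\cdot\,;\ell]\to\Phi[\,\cdot\,;\ell]$ uniformly on compact intervals that contain no atom. This transfers Theorem 3.3(i) and the implication (a)⇒(b) of Theorem 3.4.

The proofs of the two converses used only three properties of $G[\cdot]$: it is linear in $W$, bounded, and continuous away from the atoms of $\Phi$. The process $\tilde G[\cdot]$ has the same properties. $\square$

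**Proof of Remark 4.3.** By Lemma 7.1, which needs no support condition, the rescaled points have coordinates
$$\frac{z_j}{\{1+\varepsilon\xi_{nj}(z_j)\}(1+\varepsilon M_{nj})}.$$
Hence (6.2) holds for them with $\xi_j+M_j$ in place of $\xi_j$. The index set $\mathcal I_n$ is unchanged, and so is Lemma 6.1. Apart from the weights $\|w^*\|$, the proofs of Theorems 3.1(i)–(iii) and 3.2 thus apply verbatim.

The weights are $1+O_p(\varepsilon)$ on $S$. Uniformly on compact subsets of $S_0$, they equal $1-\varepsilon\sum_j\pi_jM_j+o_p(\varepsilon)$. As in (7.1), they add $-\Phi(f\sum_j\pi_jM_j)$ to $G(f)$. This amounts to replacing $\xi_j$ by $\xi_j+M_j$ in $\rho$. $\square$
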